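\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\A}{\mathcal{A}}
\newcommand{\MUR}{MU_\mathbb{R}}
\newcommand{\BPR}{BP_\mathbb{R}}
\newcommand{\ER}{E\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\tr}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Ext}{Ext}

\title[The Detection Theorem for Real Bordism Theory]{A Short Proof of the Detection Theorem for Real Bordism Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Shi, Wang, and Xu proved that the Hopf elements, the Kervaire classes, and the $\bar{\kappa}$-family have nonzero images in the homotopy of the $C_2$-fixed points of $\MUR$ and $\BPR$. We give a short proof that takes place in the classical Adams spectral sequence. One explicit functional on the cobar complex shows that all three families are nonzero on the $E_2$-page, and a vanishing line shows that no differential hits them. No equivariant homotopy groups are computed or quoted in this proof. As an application, we recover the detection theorem for the Real Johnson--Wilson theories.
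\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and main results}

The work of Hill, Hopkins, and Ravenel on the Kervaire invariant \cite{HHR} rests on a detection theorem. For $j>2$, a Kervaire class $\theta_j$ must have nonzero image in the $C_8$-fixed points of a localization of $MU^{((C_8))}$. Here $MU^{((G))} = N_{C_2}^G \MUR$ is the norm of the Real bordism spectrum. Li, Shi, Wang, and Xu \cite{LSWX} discovered that the group $C_2$ already sees these classes, along with two other families.

Write $\Ext^{s,t}$ for the $E_2$-page of the mod 2 Adams spectral sequence of the sphere. It contains the elements
$$h_i \in \Ext^{1,2^i}, \qquad h_j^2 \in \Ext^{2,2^{j+1}}, \qquad g_k \in \Ext^{4,\,12\cdot 2^k} \qquad (i,j \geq 0,\ k \geq 1).$$
The class $g_1$ generates $\Ext^{4,24} \cong \F$, and $g_{k+1} = \Sq^0 g_k$ (see \cite{Lin}). The homotopy classes represented by these elements are the \emph{Hopf elements}, the \emph{Kervaire classes}, and the \emph{$\bar{\kappa}$-family}, respectively. They include $\eta$, $\nu$, $\sigma$, $\bar{\kappa}$, and, by the work of Lin, Wang, and Xu \cite{LWX}, the class $\theta_6$. Our purpose is to give a short proof of \cite[Theorem~1.2]{LSWX}.

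\begin{thm}[Theorem~\ref{thm:main}, Li--Shi--Wang--Xu]\label{INTROmain}
Let $\alpha \in \pi_*\mathbb{S}$ be represented in the Adams spectral sequence by $h_i$, $h_j^2$, or $g_k$. Then $\alpha$ has nonzero image in $\pi_*\MUR^{C_2}$ and in $\pi_*\BPR^{C_2}$.
\end{thm}

\begin{cor}[Corollary~\ref{cor:norm}, Li--Shi--Wang--Xu]
Such a class has nonzero image in $\pi_*(MU^{((G))})^G$ for every finite group $G \supseteq C_2$.
\end{cor}

The only earlier proof that we know is the original one. It uses the $C_2$-equivariant dual Steenrod algebra of Hu and Kriz \cite{HK} and the associated Adams spectral sequence. An equivariant May spectral sequence is constructed and identified with the slice spectral sequence of $\BPR$, whose differentials are known. The classical May filtration is then changed to make a comparison possible, and $g_1$ is located in the resulting spectral sequence by a case analysis.

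We replace these steps by one criterion. For each $m \geq 0$, Definition~\ref{df:phi} gives a linear functional $\varphi_m$ on the cobar complex of the classical dual Steenrod algebra. It turns a cochain into a polynomial by substitution, and extracts one coefficient.

\begin{thm}[Theorem~\ref{thm:criterion}, Detection Criterion]\label{INTROcriterion}
Let $s \geq 1$ and $t > (s-1)(2^{m+1}-1)$. Then $\varphi_m$ induces a homomorphism $\Ext^{s,t} \to \F$. If $\alpha \in \pi_{t-s}\mathbb{S}$ is represented by $c \in \Ext^{s,t}$ and $\varphi_m(c)=1$, then $\alpha$ has nonzero image in $\pi_*\BPR\tr{m}^{hC_2}$.
\end{thm}

Theorem~\ref{INTROmain} follows because $\varphi_m$ takes the value 1 on $h_m$, $h_m^2$, and $g_{m-1}$.

To prove the criterion, we pass to a finite stage $Y$ of the homotopy fixed point tower. This is an ordinary spectrum, built from finitely many desuspensions of $BP\tr{m}$. Its Adams $E_2$-page therefore has a vanishing line, and every possible source of a differential hitting $c$ lies beyond that line. It remains to see that $c$ is nonzero on the $E_2$-page for $Y$. For this we extend $\varphi_m$ to that page, using one relation on the Real Thom class. The relation comes from the splitting principle.

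The finite stage also bounds the filtration in which $\alpha$ is detected. Combining this bound with the homotopy fixed point differentials of Hu and Kriz, we recover \cite[Theorem~1.8]{LSWX}. Those differentials are used nowhere else in the paper.

\begin{thm}[Theorem~\ref{thm:ER}, Li--Shi--Wang--Xu]
Let $n \geq 1$. If $\alpha$ is represented by $h_i$ or $h_i^2$ with $i \leq n$, or by $g_k$ with $k \leq n-1$, then $\alpha$ has nonzero image in $\pi_*\ER(n)^{C_2}$.
\end{thm}

Several ingredients come from earlier work. The substitution \eqref{eq:sub} is the formula in the proof of \cite[Theorem~5.1]{LSWX}, with $a_\sigma = 1$, $u = u_\sigma$, and $v = \eta_R(u_\sigma)$. That formula goes back to Hu and Kriz's quadratic expression for the Real orientation \cite[Section~6]{HK}. In their language, $\varphi_m$ is modeled on the coefficient of $\bar{v}_m^s$. The reduction from $g_k$ to $g_1$ by $\Sq^0$ is also used in \cite{LSWX}. Our cocycle for $g_1$ is obtained by the usual cup-one construction from a standard cochain (compare \cite[Lemma~3.2.10]{Ravenel}). Carrick, Hill, and Ravenel \cite{CHR} studied the ordinary homology of $\BPR\tr{m}^{C_2}$ as input for the classical Adams spectral sequence, with computations for $m \leq 3$. We do not need that homology. No result of \cite{LSWX} is assumed. In particular, their comparison of the May and slice spectral sequences is neither used nor reproved.

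\subsection{Summary of the contents}
Section~\ref{sec:cobar} is algebraic: it defines $\varphi_m$ and evaluates it on the three families. Section~\ref{sec:Y} introduces $Y$ and proves the vanishing line and the relation on the Thom class. Section~\ref{sec:detection} deduces the detection theorems.

Homology and cohomology have coefficients in $\F$ unless indicated otherwise. Throughout, $m \geq 0$ is an integer and
$$q = 2^m, \qquad N = 2q-1.$$

\section{The Dual Steenrod Algebra and the Cobar Complex}\label{sec:cobar}

\subsection{The functional $\varphi_m$}

By Milnor's theorem \cite{Milnor}, the dual of the Steenrod algebra $\A$ is
$$\A_* = \F[\xi_1,\xi_2,\ldots], \qquad |\xi_i| = 2^i-1, \qquad \psi(\xi_n) = \sum_{i=0}^n \xi_{n-i}^{2^i}\otimes \xi_i, \qquad \xi_0 = 1.$$
We write $y \mapsto \sum y' \otimes y''$ for coproducts and left coactions. The unnormalized cobar complex of a graded left comodule $M$ is $C^s(M) = \A_*^{\otimes s}\otimes M$. Its differential is
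\begin{equation}\label{eq:cobar}
\begin{split}
d\big([\mu_1|\cdots|\mu_{s-1}]y\big) = {}& [1|\mu_1|\cdots|\mu_{s-1}]y + \sum_{i=1}^{s-1}\sum [\mu_1|\cdots|\mu_i'|\mu_i''|\cdots|\mu_{s-1}]y \\
&+ \sum [\mu_1|\cdots|\mu_{s-1}|y']y''.
\end{split}
\end{equation}
Its cohomology in internal degree $t$ is denoted $\Ext^{s,t}(M)$. For a bounded below spectrum $Y$ with homology of finite type, we give $H_*Y$ the coaction dual to $\A \otimes H^*Y \to H^*Y$. Then $\Ext(H_*Y) = \Ext_\A(H^*Y,\F)$ is the Adams $E_2$-page of $Y$.

Define a ring homomorphism $\A_* \to \F[u,v]$, written $\mu \mapsto \mu(u,v)$, by
\begin{equation}\label{eq:sub}
\xi_i(u,v) = (u+v)^{2^{i-1}} v^{2^{i-1}-1}, \qquad i \geq 1.
\end{equation}
Since $\xi_1(u,v) = u+v$ and $\xi_{i+1}(u,v) = v\,\xi_i(u,v)^2$ for $i \geq 1$, the power series $f_{u,v}(x) = \sum_{i \geq 0}\xi_i(u,v)x^{2^i}$ satisfies
\begin{equation}\label{eq:quad}
f_{u,v}(x) + v f_{u,v}(x)^2 = x + ux^2.
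\end{equation}

\begin{lem}\label{lem:sub}
Let $\mu \in \A_*$ be homogeneous.
\begin{enumerate}
\item We have $\sum \mu'(u,v)\,\mu''(v,w) = \mu(u,w)$.
\item If $|\mu| > N$, then $(u+v)^{q+1}$ divides $\mu(u,v)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $p_u(x) = x+ux^2$. Equation \eqref{eq:quad} says that $f_{u,v} = p_v^{-1}\circ p_u$, so $f_{v,w}\circ f_{u,v} = f_{u,w}$. The coefficient of $x^{2^n}$ in this identity is (1) for $\mu = \xi_n$. Both sides of (1) are ring homomorphisms in $\mu$, so (1) holds in general.

A product of $r \geq 1$ generators $\xi_i$ of total degree $|\mu|$ maps to a multiple of $(u+v)^{(|\mu|+r)/2}$. If $|\mu| \geq 2q$, this exponent exceeds $q$.
\end{proof}

\begin{df}\label{df:phi}
Let $s \geq 1$. In $\F[z_1,\ldots,z_s]$, put $u_i = 1 + z_{i+1} + \cdots + z_s$ for $0 \leq i \leq s$, so that $u_{i-1}+u_i = z_i$ and $u_s = 1$. The linear map $\varphi_m \colon C^s(\F) \to \F$ sends $[\mu_1|\cdots|\mu_s]$ to the coefficient of $(z_1\cdots z_s)^q$ in
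\begin{equation}\label{eq:poly}
\mu_1(u_0,u_1)\,\mu_2(u_1,u_2)\cdots\mu_s(u_{s-1},u_s).
\end{equation}
\end{df}

\begin{prop}\label{prop:boundary}
Let $M$ be a graded left $\A_*$-comodule. Let $\epsilon \colon M \to \F$ be a linear map, not necessarily homogeneous, such that
\begin{equation}\label{eq:eps}
\sum y'(1+z,1)\,\epsilon(y'') \equiv 0 \pmod{z^{q+1}} \qquad \text{whenever } |y| > 0.
\end{equation}
If $s \geq 1$ and $t > (s-1)N$, then $\varphi_m \otimes \epsilon$ vanishes on the coboundaries in $C^{s,t}(M)$. It therefore induces a homomorphism $\Ext^{s,t}(M) \to \F$.
\end{prop}

\begin{proof}
Take homogeneous $\mu_1,\ldots,\mu_{s-1},y$ of total degree $t$. We show that $\varphi_m \otimes \epsilon$ vanishes on each of the $s+1$ terms of \eqref{eq:cobar}.

The polynomial attached to the first term does not involve $z_1$.

Consider the term in which $\mu_i$ is split. By Lemma~\ref{lem:sub}(1), it gives a polynomial in the $u_j$ with $j \neq i$. These depend on $z_i$ and $z_{i+1}$ only through $z_i+z_{i+1}$. The monomial $z_i^qz_{i+1}^q$ occurs in no power of $z_i+z_{i+1}$, because $(z_i+z_{i+1})^{2q} = z_i^{2q}+z_{i+1}^{2q}$.

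The last term gives
$$\mu_1(u_0,u_1)\cdots\mu_{s-1}(u_{s-2},u_{s-1}) \sum y'(1+z_s,1)\,\epsilon(y'').$$
Since $t > (s-1)N$, either $|\mu_i| > N$ for some $i$, or $|y|>0$. In the first case this polynomial is divisible by $z_i^{q+1}$, by Lemma~\ref{lem:sub}(2). In the second it is divisible by $z_s^{q+1}$, by \eqref{eq:eps}.
\end{proof}

Condition \eqref{eq:eps} is vacuous for $M = \F$. Thus $\varphi_m$ is defined on $\Ext^{s,t}$ whenever $t > (s-1)N$.

\subsection{The classes $h_m$, $h_m^2$, and $g_{m-1}$}

These classes have bidegrees $(s,t) = (1,q)$, $(2,2q)$, and $(4,6q)$. Each bidegree satisfies $t > (s-1)(2q-1)$.

\begin{prop}\label{prop:values}
We have $\varphi_m(h_m) = \varphi_m(h_m^2) = 1$ for $m \geq 0$, and $\varphi_m(g_{m-1}) = 1$ for $m \geq 2$.
\end{prop}

\begin{proof}
We also write $h_i$ for the cocycle $[\xi_1^{2^i}]$. The polynomials \eqref{eq:poly} for $h_m$ and $h_m^2$ are $z_1^q$ and $z_1^qz_2^q$, which proves the first claim.

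The operation $\Sq^0$ is induced by squaring every entry of a cochain \cite[Section~11]{May}. This squares the polynomial \eqref{eq:poly}, so $\varphi_{m+1}\circ\Sq^0 = \varphi_m$. It is therefore enough to find a cocycle $c \in C^{4,24}(\F)$ with $\varphi_2(c)=1$. Such a cocycle is not a coboundary by Proposition~\ref{prop:boundary}, so it represents $g_1$.

The complex $C(\F)$ is a differential algebra under juxtaposition. Put $\beta = \xi_1^2$ and $\gamma = \xi_2^2$, so that $d[\beta]=0$ and $d[\gamma] = [\beta^2|\beta]$. Then
\begin{align*}
d[\gamma|\gamma] &= [\beta^2|\beta|\gamma] + [\gamma|\beta^2|\beta],\\
d[\beta^2|\beta\gamma] &= [\beta^2|\beta|\gamma] + [\beta^2|\gamma|\beta] + [\beta^2|\beta^3|\beta] + [\beta^2|\beta^2|\beta^2],\\
d[\beta^2\gamma|\beta] &= [\gamma|\beta^2|\beta] + [\beta^2|\gamma|\beta] + [\beta^2|\beta^3|\beta] + [\beta^4|\beta|\beta].
\end{align*}
Hence $db = w$, where
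$$b = [\gamma|\gamma] + [\beta^2|\beta\gamma] + [\beta^2\gamma|\beta], \qquad w = h_2^3 + h_3h_1^2.$$

We now correct $b^2$ to a cocycle. Let $D_i$ be the derivation of $C(\F)$ with $D_i[\mu] = [\xi_1^{2^i}\mu]$. Then $(dD_i + D_id)x = h_ix + xh_i$. Indeed, both sides are derivations in $x$, and they agree on $[\mu]$ because $\xi_1^{2^i}$ is primitive. The operator
$$Tx = h_2^2(D_2x) + h_2(D_2x)h_2 + (D_2x)h_2^2 + h_3h_1(D_1x) + h_3(D_1x)h_1 + (D_3x)h_1^2$$
therefore satisfies $(dT+Td)x = wx+xw$. Taking $x=b$ gives
$$d(b^2+Tb) = Tw.$$

The cocycle $Tw$ has bidegree $(5,24)$ and lies in the cobar complex of $\F[\xi_1]$, whose cohomology is $\F[h_0,h_1,\ldots]$. Every monomial of this bidegree is divisible by $h_3$ or $h_4$. So $Tw = dc_0 + w_3h_3 + w_4h_4$, where $c_0$ involves only $\xi_1$, and $w_3$ and $w_4$ are cocycles of bidegrees $(4,16)$ and $(4,8)$. The groups $\Ext^{4,16}$ and $\Ext^{4,8}$, in stems 12 and 4, are zero \cite[Theorem~3.2.11]{Ravenel}. Choose $c_3, c_4 \in C(\F)$ with $dc_3 = w_3$ and $dc_4 = w_4$. Then
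$$c = b^2 + Tb + c_0 + c_3h_3 + c_4h_4$$
is a cocycle.

By Lemma~\ref{lem:sub}(2), $\varphi_2$ vanishes on every term that has an entry of degree at least 8. This applies to all terms containing $h_3$, $h_4$, or $D_3b$. It applies to all terms containing $D_2b$, which has two entries of total degree 16. It also applies to all terms of $b^2$ except $[\gamma|\gamma|\gamma|\gamma]$. The polynomial attached to $c_0$ is homogeneous of degree 24, so it does not contain $(z_1z_2z_3z_4)^4$. Finally, $[\gamma|\gamma|\gamma|\gamma]$ gives $(z_1z_2z_3z_4)^4(u_1u_2u_3u_4)^2$, and each $u_i$ has constant term 1. Thus $\varphi_2(c)=1$.
\end{proof}

\section{The Homotopy Fixed Point Tower of $\BPR\tr{m}$}\label{sec:Y}

In this section $\sigma$ is the sign representation of $C_2$, and $\rho = 1+\sigma$. We use the following standard facts.
\begin{enumerate}
\item[(a)] By definition, $\MUR$ is the homotopy colimit of the Thom spectra of $V_k - k\rho$, where $V_k$ is the universal bundle over $BU(k)$ with its conjugation action.
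\item[(b)] The Quillen splitting and the quotient map $BP \to BP\tr{m}$ lift to $C_2$-spectra. That is, $\BPR$ is a retract of $(\MUR)_{(2)}$, compatibly with units, and the map
$$\BPR \to \BPR\tr{m} = \BPR/(\bar{v}_{m+1},\bar{v}_{m+2},\ldots)$$
is the usual quotient on underlying spectra \cite{Araki, HK}; see also \cite[Section~4]{GM}.
\item[(c)] As an $\A$-module, $H^*BP\tr{m} \cong \A/\!/E(Q_0,\ldots,Q_m)$ \cite{Wilson}.
\end{enumerate}

The unit sphere $S(j\sigma)$ is the $(j-1)$-skeleton of $EC_2$, and its orbit space is $\RP^{j-1}$. Define ordinary spectra
$$Y_j = F\big(S(j\sigma)_+, \BPR\tr{m}\big)^{C_2}, \qquad Y = Y_N.$$
Let $\iota \colon \mathbb{S} \to Y$ be the composite
\begin{equation}\label{eq:unit}
\mathbb{S} \to \MUR^{C_2} \to \BPR^{C_2} \to \BPR\tr{m}^{hC_2} \to Y.
\end{equation}

\subsection{A vanishing line}

\begin{prop}\label{prop:vanishing}
The spectrum $Y$ is bounded below, its homology is of finite type, and $\Ext^{s,t}(H_*Y) = 0$ for $t > sN$.
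\end{prop}

\begin{proof}
The space $S((j+1)\sigma)$ is obtained from $S(j\sigma)$ by attaching one free $j$-cell. This gives cofiber sequences
$$\Sigma^{-j}BP\tr{m} \to Y_{j+1} \to Y_j, \qquad Y_0 = 0,$$
and the first two claims follow. By the cell filtration, the lowest homotopy group of $Y_{j+1}$ is $\pi_{-j}Y_{j+1} = H^j(\RP^j;\mathbb{Z}_{(2)})$, which is $\mathbb{Z}_{(2)}$ or $\mathbb{Z}/2$. Hence $H^{-j}Y_{j+1} = \F$, while $H^{-j}Y_j = 0$. So the image of $H^*Y_{j+1} \to H^*\Sigma^{-j}BP\tr{m}$ contains the bottom class. By (c), this class generates the target over $\A$. The cofiber sequences therefore induce short exact sequences in cohomology.

It follows that $H^*Y$ has a finite filtration with quotients $\Sigma^{-j}\A/\!/E(Q_0,\ldots,Q_m)$ for $0 \leq j < N$. By change of rings, the Ext groups of such a quotient form a polynomial algebra on generators of bidegrees $(1,2^{i+1}-1)$ for $0 \leq i \leq m$, with internal degrees lowered by $j$. Since $2^{i+1}-1 \leq N$, they vanish for $t > sN$.
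\end{proof}

\subsection{A relation on the Thom class}

Let $K = \F[z]/(z^{q+1})$. In this subsection, $u$ denotes the unit $1+z \in K$. Let $\Sq^R$ be the Milnor basis element dual to the monomial $\xi^R$, and put
$$P = \sum_R \xi^R(u,1)\,\Sq^R \in K \otimes \A.$$
By Lemma~\ref{lem:sub}(2), $P = 1 + P_1 + \cdots + P_N$, where $P_i$ raises degree by $i$. We regard $P$ as an operation on cohomology with coefficients in $K$. Since $\mu \mapsto \mu(u,1)$ is a ring homomorphism, $P$ is multiplicative. On a class $x$ of degree one in the cohomology of a space, $Px = f(x)$, where $f = f_{u,1} \in K[x]$ \cite{Milnor}.

The polynomial $f$ is additive, and $f(x)+f(x)^2 = x+ux^2$ by \eqref{eq:quad}. Thus $f(u^{-1})$ is an idempotent of $K$. It is congruent to 1 modulo $z$, so
\begin{equation}\label{eq:fone}
f(u^{-1}) = 1.
\end{equation}
Consequently $f(x)f(x+u^{-1}) = f(x)(f(x)+1) = ux(x+u^{-1})$. Put $\ell(x) = f(x)/x$. This is a unit of $K[x]$, because it is congruent to 1 modulo $z$. The last two identities give
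\begin{equation}\label{eq:ell}
\ell(x)\,\ell(x+u^{-1}) = u = \ell(u^{-1}).
\end{equation}

For a $C_2$-spectrum $E$, the Borel cohomology $H^*(E_{hC_2})$ is a module over $H^*BC_2 = \F[a]$. If $E$ is $\MUR$, $\BPR$, or $\BPR\tr{m}$, then $H^0(E_{hC_2}) = \F$ by the Hurewicz theorem. We call its generator $U$ the Thom class. It restricts to 1 along the unit, so the maps in (b) preserve it.

\begin{lem}\label{lem:thom}
In $H^N(\BPR\tr{m}_{hC_2};K)$ we have
$$\sum_{i=1}^N (ua)^{N-i}P_iU = 0.$$
\end{lem}

\begin{proof}
The cofiber of $BP \to BP\tr{m}$ has no homotopy below degree $2N+1$. So $\BPR \to \BPR\tr{m}$ induces an injection on Borel cohomology in degree $N$. By (b), it is enough to prove the relation for $\MUR$. By (a), it is then enough to prove it for the Thom class of $V_k - k\rho$ over $BU(k)_{hC_2}$, for each $k$.

Let $L_1,\ldots,L_k$ be the tautological line bundles over $(\RP^\infty)^k$, and let $x_j = w_1(L_j)$. The Real bundle $\bigoplus L_j \otimes \mathbb{C}$ gives a map
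$$(\RP^\infty)^k \times BC_2 \to BU(k)_{hC_2},$$
along which $V_k$ pulls back to $\bigoplus (L_j \oplus (L_j \otimes \sigma))$. This map is injective on cohomology. To see this, note that the classes $w_{2i}(V_k)$ restrict to the mod 2 Chern classes on $BU(k)$. By the Leray--Hirsch theorem, their monomials form an $\F[a]$-basis of $H^*(BU(k)_{hC_2})$. Modulo $a$, these classes pull back to the elementary symmetric polynomials in $x_1^2,\ldots,x_k^2$, which are algebraically independent.

We may therefore compute over $(\RP^\infty)^k \times BC_2$. The operation $P$ multiplies the Thom class of a real line bundle $L$ by $\ell(w_1(L))$. Hence $PU = \omega U$, where
$$\omega = \prod_{j=1}^k \frac{\ell(x_j)\,\ell(x_j+a)}{\ell(a)} \in K[a,x_1,\ldots,x_k].$$
Write $P_iU = \omega_iU$, so that $\omega = 1 + \omega_1 + \cdots + \omega_N$. The polynomial $\sum_{i=1}^N (ua)^{N-i}\omega_i$ is homogeneous of degree $N$. At $a = u^{-1}$ it agrees with $\omega - 1$, which vanishes there by \eqref{eq:ell}. A homogeneous polynomial that vanishes when one variable is set equal to a unit is zero.
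\end{proof}

\begin{prop}\label{prop:eps}
There is a linear map $\epsilon \colon H_*Y \to \F$ that satisfies \eqref{eq:eps} and has $\epsilon(\iota_*1) = 1$.
\end{prop}

\begin{proof}
Give $Y$ the trivial action. On homotopy orbits, the evaluation map $S(N\sigma)_+ \wedge Y \to \BPR\tr{m}$ becomes a map $\RP^{N-1}_+ \wedge Y \to \BPR\tr{m}_{hC_2}$. The pullback of $U$ has the form
$$\sum_{j=0}^{N-1} a^je_j, \qquad e_j \in H^{-j}Y.$$
Define $\epsilon(y) = \sum_j \langle e_j, y\rangle$. Since $U$ restricts to 1 along the unit, $\epsilon(\iota_*1)=1$.

Let $y \in H_rY$ with $r>0$. By the definitions of $P$ and of the coaction, condition \eqref{eq:eps} says that $\sum_j \langle Pe_j,y\rangle = 0$ in $K$. Regard $\widetilde{U} = \sum_{j<N} a^je_j$ as a class in $H^0(\RP^\infty_+ \wedge Y)$. The slant product of $P_i\widetilde{U}$ with $y$ has degree $i-r$. It is zero for $i<r$, and has the form $\lambda_ia^{i-r}$ with $\lambda_i \in K$ for $i \geq r$. Since $P\widetilde{U} = \sum_j f(a)^jPe_j$, we obtain the identity
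\begin{equation}\label{eq:slant}
\sum_{j=0}^{N-1} f(a)^j\langle Pe_j,y\rangle = \sum_{i=r}^N \lambda_ia^{i-r} \qquad \text{in } K[a].
\end{equation}

The right side vanishes at $a = u^{-1}$. If $r > N$, it is an empty sum. If $r \leq N$, pull Lemma~\ref{lem:thom} back to $\RP^{N-1}_+ \wedge Y$ and take the slant product with $y$. This gives
$$\Big(\sum_{i=r}^N u^{N-i}\lambda_i\Big)a^{N-r} = 0 \qquad \text{in } K[a]/(a^N).$$
As $N-r<N$, the coefficient is zero, and so $\sum_i \lambda_iu^{r-i} = 0$.

By \eqref{eq:fone}, the left side of \eqref{eq:slant} at $a = u^{-1}$ is $\sum_j\langle Pe_j,y\rangle$. This proves \eqref{eq:eps}.
\end{proof}

\section{Detection Theorems}\label{sec:detection}

\subsection{Detection in $\BPR$ and $\MUR$}

\begin{thm}[Detection Criterion]\label{thm:criterion}
Let $s \geq 1$ and $t > (s-1)N$. Suppose that $\alpha \in \pi_{t-s}\mathbb{S}$ is represented by $c \in \Ext^{s,t}$ and that $\varphi_m(c)=1$. Then $\iota_*\alpha \neq 0$ in $\pi_*Y$. In particular, $\alpha$ has nonzero image in the homotopy of every spectrum in \eqref{eq:unit}.
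\end{thm}

\begin{proof}
By Propositions~\ref{prop:boundary} and~\ref{prop:eps}, $\varphi_m \otimes \epsilon$ is defined on $\Ext^{s,t}(H_*Y)$. Its value on $\iota_*c$ is $\varphi_m(c)\,\epsilon(\iota_*1) = 1$. So the permanent cycle $\iota_*c$ is nonzero on the Adams $E_2$-page of $Y$.

A differential $d_r$ with target in bidegree $(s,t)$ has source in bidegree $(s-r,t-r+1)$. Since
$$t-r+1 > (s-1)N-(r-1) \geq (s-r)N,$$
the source is zero by Proposition~\ref{prop:vanishing}. Thus $\iota_*c$ is nonzero on the $E_\infty$-page. By naturality it represents $\iota_*\alpha$, which is therefore nonzero.
\end{proof}

\begin{thm}[Detection Theorem for $\MUR$ and $\BPR$]\label{thm:main}
Every class $\alpha \in \pi_*\mathbb{S}$ represented by $h_i$, $h_j^2$, or $g_k$ has nonzero image in $\pi_*\MUR^{C_2}$ and in $\pi_*\BPR^{C_2}$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:values}, Theorem~\ref{thm:criterion} applies with $m=i$, $m=j$, and $m=k+1$, respectively.
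\end{proof}

The passage to larger groups follows the argument of \cite[Section~6]{LSWX}.

\begin{cor}\label{cor:norm}
These classes have nonzero image in $\pi_*(MU^{((G))})^G$ for every finite group $G \supseteq C_2$.
\end{cor}

\begin{proof}
By the double coset formula, the restriction of $MU^{((G))}$ to $C_2$ is a smash product of copies of $\MUR$ and $N_e^{C_2}MU$. Since $\MUR$ is a commutative $C_2$-ring spectrum \cite{HHR}, this smash product has a unital map to $\MUR$. So the unit $\mathbb{S} \to \MUR^{C_2}$ factors through $(MU^{((G))})^G$.
\end{proof}

\subsection{Detection in $\ER(n)$}

Let $n \geq 1$ and $\ER(n) = \BPR\tr{n}[\bar{v}_n^{-1}]$. To see that our classes survive the inversion of $\bar{v}_n$, we quote a computation of Hu and Kriz (\cite{HK}; see also \cite[Appendix]{GM}). The $RO(C_2)$-graded homotopy fixed point spectral sequence of $\BPR$ has
$$E_2 = \mathbb{Z}_{(2)}[a_\sigma, u_{2\sigma}^{\pm1},\bar{v}_1,\bar{v}_2,\ldots]/(2a_\sigma).$$
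Its nonzero differentials have lengths $2^{k+1}-1$ for $k \geq 1$, and
$$d_{2^{k+1}-1}\big(u_{2\sigma}^{2^{k-1}}\big) = \bar{v}_ka_\sigma^{2^{k+1}-1}.$$
With $\bar{v}_0 = 2$, the page $E_{2^{k+1}-1}$ is generated as an algebra by $u_{2\sigma}^{\pm 2^{k-1}}$ and the permanent cycles $a_\sigma$, $\bar{v}_i$ for $i \geq k$, and $\bar{v}_iu_{2\sigma}^{2^il}$ for $0 \leq i<k$ and $l \in \mathbb{Z}$.

\begin{thm}[Detection Theorem for $\ER(n)$]\label{thm:ER}
If $\alpha$ satisfies the hypotheses of Theorem~\ref{thm:criterion} for some $m \leq n$, then $\alpha$ has nonzero image in $\pi_*\ER(n)^{hC_2}$, and hence in $\pi_*\ER(n)^{C_2}$. This applies when $\alpha$ is represented by $h_i$ or $h_i^2$ with $i \leq n$, or by $g_k$ with $k \leq n-1$.
\end{thm}

\begin{proof}
Put $L = 2^{n+1}-1$. For $r<L$, the differential $d_r$ above is linear over $\bar{v}_n,\bar{v}_{n+1},\ldots$ and preserves the exponents of these classes. For $2 \leq r \leq L$, the $E_r$-page for $\BPR$ is therefore a polynomial ring $B_r[\bar{v}_n,\bar{v}_{n+1},\ldots]$, where $B_r$ is the part in which these exponents are zero. By naturality and induction on $r$, the corresponding pages for $\BPR\tr{n}$ and $\ER(n)$ are $B_r[\bar{v}_n]$ and $B_r[\bar{v}_n^{\pm1}]$. In particular, $\BPR\tr{n} \to \ER(n)$ is injective on $E_L$-pages. No differential of length at least $L$ can end in filtration less than $L$. So the map is also injective on $E_\infty$-pages in filtrations less than $L$.

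The map $\iota$ factors through $F(S(N\sigma)_+,\BPR\tr{n})^{C_2}$. By Theorem~\ref{thm:criterion}, the image of $\alpha$ in $\pi_*\BPR\tr{n}^{hC_2}$ thus has nonzero restriction to the $(N-1)$-skeleton of $EC_2$. It is therefore represented by a nonzero $E_\infty$-class in filtration at most $N-1<L$. This class remains nonzero for $\ER(n)$. The last assertion follows from Proposition~\ref{prop:values}.
\end{proof}

\end{document}
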